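# Infinite arrays of complex singularities for nonlinear higher-order partial differential equations

Claude

*Autonomous unpublished manuscript*

### Abstract

We study nonlinear evolution equations of order $n\ge 2$,

$$u_t+(-\partial_y)^n u=\sum_\beta b_\beta(y,t,u)\prod_{j=1}^n(\partial_y^ju)^{\beta_j},$$

and the solution that decays algebraically in the sector $|\arg y|<(n+1)\pi/2n$. We prove a dichotomy at the edges of this sector. Either the power series in $t$ converges and the solution is analytic for large $|y|$ in every direction, or, at every $t>0$, the solution approaches a single traveling wave at an infinite array of points along each edge. In the second case each isolated singularity of the wave produces infinitely many singularities of the solution, and we find their asymptotic positions. The proof requires no integrability, self-similarity or smallness of $t$, and no Stokes constant has to be computed. For the modified Harry Dym equation of Hele-Shaw flow it establishes, at all times, the predicted infinite cluster of branch points with exponent $2/3$.

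## 1 Introduction

For evolution equations of order higher than one, the power series in time usually diverges. Costin and Tanveer [1] used the inverse Laplace transform to construct, for a class of quasilinear third order equations, a unique solution that is analytic and small for large $|y|$ in the sector $|\arg y|<2\pi/3$. They treated systems of any order in [2]. In [1] they also stated the expectation that the solution generally has infinitely many singularities outside the sector, accumulating at infinity.

These singularities are the main object in the applications behind [1]. According to Tanveer's formal analysis of Hele-Shaw flow [5], a small surface tension turns a zero or a branch point of the derivative of the conformal map into an infinite cluster of branch points. The motion of such clusters underlies the singular effects described by Siegel and Tanveer [6].

For ordinary differential equations, Costin and Costin [4] showed that a nonzero exponentially small term generates arrays of singularities near antistokes lines. For partial differential equations, rigorous results have mostly rested on reduction to an ODE, as in the work of Fokas and Tanveer [7], or on an explicit solution, as for Burgers' equation [8]. Other studies use formal asymptotics and computation; see [9, 10].

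The closest earlier work is that of Costin and Tanveer [3] on the modified Harry Dym equation. They fix one distant singularity of a similarity solution and prove that, as $t\to0$, the true solution has a singularity nearby, of the same type to leading order. That result concerns one equation, small time, and one singularity at a time.

Here we prove the expectation of [1] for a class of equations of arbitrary order, at every positive time, and we identify the exceptional case. The solutions in two adjacent sectors differ by an exponentially small jump. Instead of computing the jump, we show that it either vanishes identically or has, to leading exponential order, the largest size possible. We then regard the equation as an evolution in the space variable, with complex time as a parameter, and follow the jump until it becomes nonlinear. The traveling wave that appears there is the PDE counterpart of the transasymptotic profile of [4].

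## 2 Problem Statement and Main Result

Let $n\ge2$. For a multi-index $\beta=(\beta_1,\dots,\beta_n)$ put $|\beta|=\sum\beta_j$ and $\langle\beta\rangle=\sum j\beta_j$. We consider

$$u_t+(-\partial_y)^nu=\sum_{\langle\beta\rangle\le n}b_\beta(y,t,u)\prod_{j=1}^n(\partial_y^ju)^{\beta_j},\qquad u(y,0)=u_I(y),\tag{1}$$

with $y$ on the Riemann surface of the logarithm.

**Condition 1**

*(a) Each $b_\beta$ is a sum $a_\beta(u)+\tilde b_\beta(y,t,u)$ with $a_\beta$ entire. There is $\alpha\in(0,1]$ such that, for every $M$ and some $\rho=\rho(M)$, the functions $\tilde b_\beta$ and $u_I$ are analytic and $O(|y|^{-\alpha})$ for $|y|>\rho$ and $|\arg y|,|t|,|u|<M$.*

*(b) The autonomous part $\mathcal N[u]=\sum a_\beta(u)\prod(\partial_y^ju)^{\beta_j}$ has no constant or linear term.*

*(c) There is $\mu\ge0$ such that every monomial $u^l\prod(\partial_y^ju)^{\beta_j}$ on the right of (1) satisfies $\mu(l+|\beta|-1)+\langle\beta\rangle\le n$.*

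Part (c) always holds with $\mu=0$. Positive $\mu$ is meant for semilinear equations such as KdV. Part (a) asks for more analyticity than [1] does, but all three examples of [1] satisfy it.

Problem (1) has a unique solution that is analytic and $O(|y|^{-\alpha})$ for large $|y|$ in closed subsectors of $|\arg y|<\theta_n=(n+1)\pi/2n$, uniformly for bounded $t\ge0$. We recover this in Section 3, and $u$ will always denote this solution.

Near the edge $\arg y=\pm\theta_n$ we use the wavenumber and phase

$$k=\Big(\frac{e^{\mp i\pi}y}{nt}\Big)^{1/(n-1)},\qquad \zeta=\frac{n-1}{n}\,ky.\tag{2}$$

Then $\zeta_y=k$ and $\zeta_t=k^n$, and the edge is the ray $\arg\zeta=\pm\pi/2$.

Let $\mathcal P$ be the sum of those monomials of $\mathcal N$ that give equality in (c). Let $a(u)$ be the coefficient of $\partial_y^nu$ in $(-\partial_y)^nu-\mathcal P[u]$. The *profile* $\Psi(\xi)$ is defined by

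$$\Psi'+(-\partial_\xi)^n\Psi=\mathcal P[\Psi],\qquad \Psi=e^{-\xi}+\sum_{l\ge2}\Psi_le^{-l\xi}.\tag{3}$$

In the variable $e^{-\xi}$ this is a Briot–Bouquet problem. It is nonresonant because $l^n\ne l$ for $l\ge2$, so the series is unique and converges for large $\operatorname{Re}\xi$. Fix a large $\xi_0>0$, depending only on the equation. A path starting at $\xi_0$ is *regular* if $\Psi$ continues analytically along it with $a(\Psi)\ne0$.

**Theorem 2** *Under Condition 1, exactly one of the following holds.*

*(A) For every $M$ there is $\rho$ such that $u$ is analytic and $O(|y|^{-\alpha})$ for $|y|>\rho$, $|\arg y|<M$, $|t|<M$. In particular its power series in $t$ converges there.*

*(B) For every $t>0$ and each choice of sign there is a sequence $\zeta_j$ with*

$$\operatorname{Im}\zeta_j\sim\pm2\pi j,\qquad \operatorname{Re}\zeta_j=o(j),\qquad |\operatorname{Im}(\zeta_{j+1}-\zeta_j)|\ge6,\tag{4}$$

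*that has the following property. Let $\Gamma$ be any regular path. For large $j$, the function $u(\cdot,t)$ continues analytically from its sector along a segment in the $\zeta$-plane and then along $\zeta_j+\Gamma$, and*

$$k^{-\mu}u\big|_{\zeta=\zeta_j+\xi}\longrightarrow\Psi(\xi)\qquad\text{uniformly on }\Gamma .$$

We call $\xi_s$ an *isolated singularity* of $\Psi$ if a regular path leads into a punctured disc about $\xi_s$, all its prolongations in that disc are regular, and $\Psi$ does not extend analytically to $\xi_s$.

**Corollary 3** *Suppose that (A) fails and that $\Psi$ has an isolated singularity $\xi_s$. Then for every $t>0$ the function $u(\cdot,t)$ has singularities $y_j^\pm$ with $\zeta(y_j^\pm)=\zeta_j+\xi_s+o(1)$. Thus*

$$y_j^\pm\sim n\,t^{1/n}\Big(\frac{2\pi j}{n-1}\Big)^{(n-1)/n}e^{\pm i\theta_n}\qquad(j\to\infty).\tag{5}$$

The proofs are completed at the end of Section 4. Throughout, $\delta\in(0,1/2]$ is a sufficiently small constant depending only on the equation and $\alpha$. Estimates are uniform when $\arg\zeta$ and $\tau=\log t$ range over bounded sets. We work at the upper edge.

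## 3 Inverse Laplace Transform and the Stokes Jump

Expand $b_\beta=\sum_{l\ge0}(a_{\beta,l}+\tilde b_{\beta,l}(y,t))u^l$. The numbers $a_{\beta,l}$ are bounded. Let $B_{\beta,l}(p,t)$ and $F_I(p)$ be the inverse Laplace transforms of $\tilde b_{\beta,l}$ and $u_I$. By [1, Lemma 3], applied in rotated sectors, they are analytic for $p$ on the Riemann surface of the logarithm and $t\in\mathbb C$. For $|\arg p|,|t|\le M$ they are bounded by $C|p|^{\alpha-1}e^{C|p|}$, with $C$ independent of $l$.

With $\mathbf 1$ denoting the unit for convolution in $p$, the transform of (1) is

$$F=e^{-p^nt}F_I+\int_0^te^{-p^n(t-t')}\sum_{\beta,l}(a_{\beta,l}\mathbf 1+B_{\beta,l})*F^{*l}*\prod_j{}^{*}\big((-p)^jF\big)^{*\beta_j}\,dt'.\tag{6}$$

We use the contraction method of [1]. A time-dependent weight extends it to directions in which $e^{-p^nt}$ grows.

**Lemma 4** *Equation (6) has a solution analytic for all such $(p,t)$. For each $M$ there are $\nu_0$ and $C_0$ such that, for $\nu\ge\nu_0$, $P>0$ and $|\theta|,|t|\le M$,*

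$$\int_0^P|F(se^{i\theta},t)|\,e^{-s(\nu+\kappa P^{n-1}|t|)}\,ds\le C_0\nu^{-\alpha},\qquad \kappa=\big(C_0\nu^{-\alpha}-\cos(n\theta+\arg t)\big)_+ .\tag{7}$$

PROOF. Fix $\theta$, $\varphi$ and $\epsilon>0$. Put $\nu(\sigma)=\nu+(\epsilon-\cos(n\theta+\varphi))_+P^{n-1}\sigma$ and

$$\|F\|=\int_0^P\sup_{0\le\sigma\le M}e^{-\nu(\sigma)s}|F(se^{i\theta},\sigma e^{i\varphi})|\,ds .$$

This norm is submultiplicative for convolution. For large $\nu$, the norms of the $B_{\beta,l}$ are $O(\nu^{-\alpha})$. If $p=se^{i\theta}$ with $s\le P$, and $\sigma'\le\sigma$, then

$$\big|e^{-p^ne^{i\varphi}(\sigma-\sigma')}\big|\,e^{-(\nu(\sigma)-\nu(\sigma'))s}\le e^{-\epsilon s^n(\sigma-\sigma')}.$$

The terms of (6) that do not contain $F$ therefore have norm at most $C_1\nu^{-\alpha}$.

In each other term, the powers of $p$ contribute at most $s^{\langle\beta\rangle}$, and

$$\int_0^\sigma s^{\langle\beta\rangle}e^{-\epsilon s^n(\sigma-\sigma')}d\sigma'\le\max(M,1/\epsilon).$$

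By Condition 1(b), $a_{\beta,l}=0$ when $l+|\beta|\le1$. On the ball $\|F\|\le2C_1\nu^{-\alpha}$, the right side of (6) thus has Lipschitz constant at most $C\max(M,1/\epsilon)\nu^{-\alpha}$. Take $\epsilon=C_0\nu^{-\alpha}$, with $C_0$ and then $\nu_0$ large. The map is then a contraction of the ball, which gives (7).

The iterates starting from zero are analytic and do not depend on the norm. They converge in $L^1$ on rays, uniformly in $\theta$ and $\varphi$, and hence locally uniformly by the mean value property. □

The mean value property also converts (7) into pointwise bounds. Taking $\nu=1/|p|$ gives $F=O(|p|^{\alpha-1})$ near $0$. For large $|p|$, take $\nu=|p|^{1/2}$ and $P=|p|+1$, and average over the unit disc about $p$. This gives

$$|F(p,t)|\le\exp\big\{(\operatorname{Re}(-p^nt))_++C|p|^{n(1-\delta)}\big\}.\tag{8}$$

If $\cos(n\theta+\arg t)>0$, then $\kappa=0$ for large $\nu$, and we may let $P\to\infty$ in (7). Hence

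$$u(y,\tau)=\int_0^{\infty e^{i\theta}}e^{-py}F(p,e^\tau)\,dp,\qquad |n\theta+\operatorname{Im}\tau|<\pi/2,\tag{9}$$

solves (1) with $t=e^\tau$. It is analytic and $O(|y|^{-\alpha})$ for large $|y|$ in closed subsectors of

$$|n\arg y-\operatorname{Im}\tau|<(n+1)\pi/2,$$

uniformly as $\operatorname{Re}\tau\to-\infty$.

**Comment 1:** Uniqueness follows as in [1]. Suppose a solution is analytic and decays algebraically in a sector $|\arg y|<\pi/2+\eta$, uniformly for bounded $t\ge0$. Its transform solves (6) for $p>0$ and has small norm for large $\nu$. The contraction estimate with $\epsilon=1$ identifies it with $F$.

Define a second solution and the *jump* by

$$v(y,\tau)=u(y,\tau+2\pi i),\qquad J=u-v .$$

The sector of $v$ is $-\pi/2<\arg\zeta<\pi/2+2\pi/(n-1)$, so it contains the upper edge of the sector of $u$. The jump is defined for large $\zeta$ in $|\arg\zeta|<\pi/2$.

**Lemma 5** *If $J\equiv0$, then (A) holds.*

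PROOF. For fixed $y$, formula (9) defines $u$ on a range of $\operatorname{Im}\tau$ of length $(n+1)\pi>2\pi$. If $J\equiv0$, then $u$ is single valued in $t$ for $0<|t|<M$. It is $O(|y|^{-\alpha})$ there, so the singularity at $t=0$ is removable. □

**Lemma 6** *In closed subsectors of $|\arg\zeta|<\pi/2$,*

$$|J|\le\exp\big(-\operatorname{Re}\zeta+C|\zeta|^{1-\delta}\big).\tag{10}$$

PROOF. Put $q=pe^{(\tau+i\pi)/n}$, and let $q_*$ correspond to $p=k$. Then

$$-p^nt=q^n,\qquad py=nq_*^{n-1}q,\qquad \zeta=(n-1)q_*^n,\qquad \arg q_*=\tfrac1n\arg\zeta .$$

For small $\eta>0$, $J$ is the difference of the Laplace integrals along the rays $\arg q=\pm(\pi/2n+\eta)$. On and between these rays, $|\arg(py)|\le\pi/2-\eta$.

Deform the part of the contour in $|q|\le L|q_*|$ onto the level curve $\operatorname{Re}q^n=\operatorname{Re}q_*^n$, joined to the rays by arcs of the circle $|q|=L|q_*|$. Along the level curve, the derivative of $\operatorname{Re}(py)$ with respect to $\arg q$ has the sign of $\sin((n-1)(\arg q-\arg q_*))$. So $\operatorname{Re}(py)$ is smallest at $q_*$, and (8) bounds the integrand by

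$$\exp\big(-n\operatorname{Re}q_*^n+\operatorname{Re}q_*^n+C|\zeta|^{1-\delta}\big).$$

This is the bound in (10).

If $L$ is large, then $\operatorname{Re}(py)\ge2n|q_*|^n$ on the arcs and the remaining rays. On the arcs, $\operatorname{Re}q^n\le\operatorname{Re}q_*^n$ and we use (8). On the rays we use (7) with $\kappa=0$. Both contributions satisfy (10). □

## 4 Continuation to the Edge of the Sector

### 4.1 The equation as an evolution in $\zeta$

Regard $U=k^{-\mu}u$ and $V=k^{-\mu}v$ as functions of $(\zeta,\tau)$. We have $|k|\asymp|\zeta|^{1/n}$ and $1/t=-(n-1)k^n/\zeta$. Dividing (1) by $k^{\mu+n}$ and using Condition 1(c) gives

$$U_\zeta+(-\partial_\zeta)^nU-\frac{n-1}{\zeta}U_\tau=\mathcal P[U]+\mathcal E .\tag{11}$$

Here $\mathcal E$ is a polynomial in $U_\zeta,\dots,\partial_\zeta^nU$, affine in the last of these. Its coefficients are analytic and $O(|\zeta|^{-\delta})$ for bounded $U$.

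Where $a(U)\ne0$, the vector $\mathbf U=(U,\dots,\partial_\zeta^{n-1}U)$ therefore satisfies

$$\mathbf U_\zeta=\mathbf G(\mathbf U)+\mathbf E(\zeta,\tau,\mathbf U)+\zeta^{-1}\mathbf C(\zeta,\tau,\mathbf U)\,\mathbf U_\tau ,\tag{12}$$

with $\mathbf E=O(|\zeta|^{-\delta})$ and $\mathbf C$ bounded, locally uniformly in $\mathbf U$. The corresponding vector $\mathbf V$ solves (12) too, and $\mathbf V,\mathbf V_\tau=O(|\zeta|^{-\delta})$. The vector $\boldsymbol\Psi$ formed from the profile solves $\boldsymbol\Psi'=\mathbf G(\boldsymbol\Psi)$.

We have $\mathbf G(0)=0$ and $\mathbf G'(0)=-\Lambda$, where the eigenvalues of $\Lambda$ are the $n$ roots of $\lambda^n=\lambda$. Give $\mathbb C^n$ the inner product in which the eigenvectors are orthonormal.

Fix a real $\tau_0$. For $g=\sum g_l(\tau-\tau_0)^l$ put $\|g\|_r=\sum|g_l|r^l$. This norm is submultiplicative and log-convex in $\log r$, and $\|g_\tau\|_r=\partial_r\|g\|_r$. It lies between the supremum of $|g|$ on the disc of radius $r$ and twice the supremum on the disc of radius $2r$. The next lemma is a form of Cauchy's method of majorants.

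**Lemma 7** *Let $r(s)>0$ be linear and decreasing on $[0,\ell]$. Consider*

$$W_s=\mathcal B_0W+\mathcal B(s,\tau,W)W+\mathcal C(s,\tau,W)W_\tau+f(s,\tau),\tag{13}$$

*with coefficients piecewise continuous in $s$ and analytic in $(\tau,W)$. Let $\mathcal B_0$ be constant, with $\operatorname{Re}(\mathcal B_0x,x)\le\omega_0|x|^2$. Suppose that $\|W\|_{r(s)}\le\varrho$ implies $\|\mathcal B\|_{r(s)}\le\omega_1$ and $\|\mathcal C\|_{r(s)}\le-r'$. Put $\omega=\omega_0+\omega_1$. If*

$$e^{\omega s}\|W(0)\|_{r(0)}+\int_0^se^{\omega(s-s')}\|f(s')\|_{r(s')}\,ds'\tag{14}$$

*stays below $\varrho$, then the solution exists on $[0,\ell]$ and $\|W(s)\|_{r(s)}$ is bounded by (14). For a linear equation one may take $\varrho=\infty$.*

PROOF. Truncate (13) to Taylor polynomials in $\tau-\tau_0$ of a fixed degree. Summing the differential inequalities for the coefficients gives

$$\frac{d}{ds}\|W\|_{r(s)}\le\omega\|W\|_{r(s)}+\big(\|\mathcal C\|_{r(s)}+r'\big)\|W_\tau\|_{r(s)}+\|f\|_{r(s)}$$

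while $\|W\|_{r(s)}\le\varrho$. The middle term is nonpositive. So the truncated solutions exist on $[0,\ell]$ and obey the bound. They are equicontinuous on smaller discs, and a subsequence converges to a solution. □

We apply the lemma to analytic systems restricted to paths in the $\zeta$-plane. The abstract Cauchy–Kovalevskaya theorem [11] gives local uniqueness among solutions analytic in $\tau$. The solution in Lemma 7 is therefore the analytic continuation of its initial data along the path.

For any function $\mathbf Z$, call the difference of the two sides of (12) at $\mathbf Z$ its *residual*. Substituting $\mathbf U=\mathbf Z+W$ and expanding in powers of $W$ gives an equation (13) in which $f$ has the size of the residual.

Suppose that $\mathbf Z$, $\mathbf Z_\tau/\zeta$ and $\varrho$ are small, and that the path has direction $-e^{i\theta}$ with $|\theta|\le1/(10n)$. Then we may take $\mathcal B_0=e^{i\theta}\Lambda$, and

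$$\omega_0=\cos\theta,\qquad \omega_1=O\big(|\zeta|^{-\delta}+\|\mathbf Z\|+\|\mathbf Z_\tau/\zeta\|+\varrho\big),\qquad \|\mathcal C\|\le K/|\zeta| .$$

The constant $K$ depends only on $n$. In particular it does not depend on the size of the disc in $\tau$, once $|\zeta|$ is large.

### 4.2 A lower bound for the jump

From now on assume $J\not\equiv0$. Put $w=U-V$ and $W=\mathbf U-\mathbf V$. By Cauchy's estimates, $W$ satisfies (10).

We use the following consequence of the three circles theorem, applied along a chain of balls.

**(P)** Let $\Omega\subset\mathbb C^2$ be a domain containing a compact set $E$ and a ball $\mathcal U$. There is $C$ such that every analytic $g$ with $|g|\le e^N$ on $\Omega$ and $\max_E|g|\ge e^{-N}$ satisfies $\sup_{\mathcal U}|g|\ge e^{-CN}$.

**Lemma 8** *Let $\mathcal U$ be a ball with compact closure in $\{|\arg\zeta|<\pi/3\}\times\mathbb C$. Then for large $R$,*

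$$\sup\{|e^\zeta w|:(\zeta/R,\tau)\in\mathcal U\}\ge\exp(-CR^{1-\delta}).$$

PROOF. For large real $\zeta$ and $r\le16K$, put

$$D(\zeta,r)=C_1\zeta^{1-\delta}-\log\|e^\zeta W(\zeta)\|_r ,$$

with $C_1$ chosen from (10) so that $D\ge0$. Log-convexity at the radii $K$, $2K$ and $16K$ gives $D(\zeta,K)\le\frac43D(\zeta,2K)$.

Treating $\mathbf U$ and $\mathbf V$ as known, $W$ solves a homogeneous linear equation (13) with $\omega_1=O(\zeta^{-\delta})$. Apply Lemma 7 from $2\zeta$ to $\zeta$, with the radius decreasing from $2K$ to $K$. This gives

$$D(2\zeta,2K)\le D(\zeta,K)+C\zeta^{1-\delta}\le\tfrac43D(\zeta,2K)+C\zeta^{1-\delta}.$$

Fix a large $\zeta_0$. Then $D(\zeta_0,2K)<\infty$, since otherwise $J$ would vanish by uniqueness. Since $\frac43<2^{1-\delta}$, iteration yields $D(\zeta,2K)=O(\zeta^{1-\delta})$ along the sequence $\zeta=2^l\zeta_0$.

One term of this sequence lies in $[R,2R]$. By Cauchy's estimates, $|e^\zeta w|\ge\exp(-CR^{1-\delta})$ at some point within distance one of it, with $|\tau-\tau_0|\le4K$. Now apply (10) and (P) in the variables $(\zeta/R,\tau)$. □

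### 4.3 The linear wave across the edge

For large $R$ let

$$\mathcal T=\Big\{(2+2i)R-se^{i\theta}:\ 0\le s\le\big(2+\tfrac1n\big)R,\ |\theta|\le\tfrac1{10n}\Big\}.$$

This set lies in $|\zeta|\ge R$ and in a closed subsector of the sector of $v$. Put $c=1/(100n)$ and $\mathcal D_l=\{|\zeta-2iR|\le lcR\}$. Then $\mathcal D_5$ lies in the interior of $\mathcal T$.

Let $\tilde W$ solve the linearization of (12) about $\mathbf V$, with $\tilde W=W$ at the vertex $(2+2i)R$. Let $\tilde w$ be its first component, and put $A=e^\zeta\tilde w$.

**Lemma 9** *Fix $r>0$. For large $R$, $\tilde W$ exists on $\mathcal T$ and*

$$\|\tilde W(\zeta)\|_r\le\exp(-\operatorname{Re}\zeta+CR^{1-\delta}).\tag{15}$$

*Moreover, $|A|\ge\exp(-CR^{1-\delta})$ at some point with $\zeta\in\mathcal D_1$ and $|\tau-\tau_0|\le r$. Here $C$ may depend on $r$.*

PROOF. Apply Lemma 7 on the segments from the vertex, starting with radius $r+3K$. Together with (10), this gives (15).

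For $s\le R/2$ we have $|\arg\zeta|<\pi/3$ and $\operatorname{Re}\zeta\ge3R/2$. There $W-\tilde W$ solves the linearized equation with zero initial data and a forcing quadratic in $W$ and $W_\tau$. By (10) and Lemma 7, $|e^\zeta(w-\tilde w)|\le e^{-R}$. So the lower bound of Lemma 8 holds for $A$ on a ball in this part of $\mathcal T$. By (15) and (P) it extends to any ball in the interior. □

The lower bound has so far been found only at some complex time. The next lemma transfers it to the prescribed time.

**Lemma 10** *Let $\zeta_*\in\mathcal D_1$ and $R^{-\delta/2}\le\epsilon\le1$. Put*

$$\mathcal M(\tau)=\max\Big\{e^{-c\epsilon R/2},\ \max_{\zeta\in\mathcal D_3}|A(\zeta,\tau)|e^{-\epsilon|\zeta-\zeta_*|}\Big\}.$$

*On any fixed disc in $\tau$, and for large $R$, $\log\mathcal M$ has Lipschitz constant at most $C\epsilon R$. When $\mathcal M>e^{-c\epsilon R/2}$, the inner maximum is attained in $\mathcal D_2$.*

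PROOF. Linearize (11) about $V$ and substitute $\tilde w=e^{-\zeta}A$. Since $(\partial_\zeta-1)+(1-\partial_\zeta)^n$ has no term of order zero,

$$|A_\tau|\le CR\Big(R^{-\delta}|A|+\sum_{j=1}^n|\partial_\zeta^jA|\Big).\tag{16}$$

Suppose $\mathcal M(\tau)>e^{-c\epsilon R/2}$. By (15), a maximizing point $\zeta'$ satisfies $|\zeta'-\zeta_*|\le cR$. On the disc of radius $1/\epsilon$ about $\zeta'$ we have $|A|\le e|A(\zeta',\tau)|$. Cauchy's estimates and (16) then give $|A_\tau|\le C\epsilon R|A|$ at $\zeta'$.

Along any line in $\tau$ the function $\mathcal M$ is Lipschitz. Where it is differentiable, its derivative is either zero or that of the expression being maximized, taken at $\zeta'$. The claim follows. □

Let $I_R=[2R-cR/2,\,2R+cR/2]$.

**Lemma 11** *For large $R$ there is a finite set $\mathcal Z_R\subset\mathcal D_1$ with the following properties.*

*(i) The imaginary parts of its points are at least $2\pi-o(1)$ apart. Outside a set of measure $o(R)$, every point of $I_R$ is within $\pi+o(1)$ of one of them.*

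*(ii) Each $\zeta_*\in\mathcal Z_R$ satisfies $\operatorname{Re}\zeta_*=O(R^{1-\delta/3})$ and $\tilde w(\zeta_*,\tau_0)=1$.*

*(iii) For $\zeta_*\in\mathcal Z_R$, $\zeta_*+\xi\in\mathcal D_3$ and bounded $\sigma/R$,*

$$|\tilde w(\zeta_*+\xi,\tau_0+\sigma/R)|\le\exp\big(-\operatorname{Re}\xi+CR^{-\delta/4}(|\xi|+|\sigma|)\big).\tag{17}$$

PROOF. Put $A_0=A(\cdot,\tau_0)$ and $N=R^{1-\delta/2}$. Take the point supplied by Lemma 9, with $r$ small, as $\zeta_*$ in Lemma 10, with $\epsilon=R^{-\delta/2}$. Then

$$\log\mathcal M(\tau_0)\ge-C(r)R^{1-\delta}-CrN>-cN/2 .$$

Hence $|A_0|\ge e^{-N}$ somewhere in $\mathcal D_2$, while $|A_0|\le e^N$ on $\mathcal D_5$.

By Jensen's formula, $A_0$ has at most $CN$ zeros $z_i$ in $\mathcal D_4$. Write

$$A_0=e^{g}\prod_i\frac{\zeta-z_i}{R}.$$

The maximum principle on $\mathcal D_5$ gives $\operatorname{Re}g\le CN$, and $\operatorname{Re}g\ge-N$ at a point of $\mathcal D_2$. By Harnack's inequality, $|\operatorname{Re}g|\le CN$ and $|g'|\le CN/R$ on $\mathcal D_3$.

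We avoid the zeros by an elementary version of Cartan's argument. Put $\epsilon_1=R^{-\delta/4}$, and call $\eta\in I_R$ *good* if

$$\sum_i|\eta-\operatorname{Im}z_i|^{-1}\le\epsilon_1 .$$

Remove the unit neighborhoods of the points $\operatorname{Im}z_i$ from $I_R$. The integral of this sum over what remains is at most $CN\log R$. By Chebyshev's inequality, the set of $\eta$ that are not good has measure $O(N\epsilon_1^{-1}\log R)=o(R)$.

For good $\eta$, consider the rectangle $|\operatorname{Re}\zeta|\le cR/4$, $|\operatorname{Im}\zeta-\eta|\le20$. In it,

$$\sum_i|\zeta-z_i|^{-1}\le2\epsilon_1,\qquad |A_0'/A_0|\le3\epsilon_1,\qquad \big|\log|A_0|\big|\le CN\log R .$$

So $\log\tilde w=-\zeta+\log A_0$ has derivative $-1+o(1)$ there, and its real part changes sign between the two ends. Consequently $\tilde w(\cdot,\tau_0)=1$ has a root $\zeta_*$ with

$$|\operatorname{Im}\zeta_*-\eta|\le\pi+o(1),\qquad \operatorname{Re}\zeta_*=O(N\log R).$$

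Distinct roots in the rectangle have imaginary parts at least $2\pi-o(1)$ apart. Let $\mathcal Z_R$ be the set of all roots $\zeta_*$ obtained in this way. Then (i) and (ii) hold.

For such a root and any $\zeta\in\mathcal D_3$,

$$\Big|\frac{A_0(\zeta)}{A_0(\zeta_*)}\Big|\le e^{CN|\zeta-\zeta_*|/R}\prod_i\Big(1+\frac{|\zeta-\zeta_*|}{|\zeta_*-z_i|}\Big)\le e^{3\epsilon_1|\zeta-\zeta_*|}.$$

Apply Lemma 10 again, with this $\zeta_*$ and $\epsilon=3\epsilon_1$. Since $N\log R=o(\epsilon R)$, we have $\mathcal M(\tau_0)=|A_0(\zeta_*)|$. The Lipschitz bound for $\log\mathcal M$ now gives (17). □

By (17), Montel's theorem and Liouville's theorem,

$$\tilde w(\zeta_*+\xi,\tau_0+\sigma/R)\longrightarrow e^{-\xi}$$

as $R\to\infty$, locally uniformly in $(\xi,\sigma)\in\mathbb C^2$ and uniformly in $\zeta_*\in\mathcal Z_R$.

**Proof of Theorem 2.** If $J\equiv0$, Lemma 5 gives (A). Suppose $J\not\equiv0$, and let $\tau_0=\log t$.

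Choose values of $R$ whose intervals $I_R$ tile a half-line. From each $\mathcal Z_R$ keep the points whose imaginary parts lie in $I_R$ at distance at least $4$ from its ends. Order these points by imaginary part and discard finitely many. By Lemma 11, the resulting sequence $\zeta_j$ satisfies (4).

Let $\zeta_j\in\mathcal Z_R$, and put $\xi=\zeta-\zeta_j$ and $x=\operatorname{Re}\xi$. Join the vertex of $\mathcal T$ to $\zeta_j+\xi_0$ by a segment. Along it use the radius $r=Lx/R$, where $L\ge2K$ is fixed but arbitrary. Then $r'\le-K/R$, and for large $R$,

$$\|\tilde W\|_r+R^{-1}\|\tilde W_\tau\|_r\le Ce^{-0.9x},\tag{18}$$

with $C$ independent of $L$. For $x\le cR$ this follows from (17) and Cauchy's estimates. For $x\ge cR$ it follows from (15) and Lemma 11(ii).

Let $\boldsymbol\Psi^\flat(\xi)=O(e^{-2x})$ be $\boldsymbol\Psi$ with its $e^{-\xi}$ term removed, and put

$$\mathbf Z=\mathbf V+\tilde W+\boldsymbol\Psi^\flat .$$

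Since $\mathbf V$ solves (12) and $\tilde W$ solves its linearization, (18) shows that the residual of $\mathbf Z$ is $O(e^{-1.8x})$. For bounded $x$ the residual tends to zero as $R\to\infty$, because $\mathbf Z\to\boldsymbol\Psi(\xi)$ locally uniformly in $(\xi,\sigma)$. At the vertex, $\mathbf U-\mathbf Z=-\boldsymbol\Psi^\flat$.

Apply Lemma 7 with $\varrho$ small. If $\xi_0$ was chosen large, independently of $L$ and $R$, then $\omega\le1.1$. The quantity (14) is $O(e^{-1.8x})$, so it stays below $\varrho$. By dominated convergence it tends to zero at $x=\xi_0$. Thus $\mathbf U$ continues to $\zeta_j+\xi_0$, and there

$$\|\mathbf U-\boldsymbol\Psi(\xi_0)\|_{L\xi_0/R}\longrightarrow0 .$$

Now let $\Gamma$ be a regular path, which we may take piecewise smooth. Apply Lemma 7 along $\zeta_j+\Gamma$, with $\mathbf Z=\boldsymbol\Psi$ and $\mathcal B_0=0$. The residual is $O(R^{-\delta})$. The quantities $\omega_1$ and $R\|\mathcal C\|$ are bounded in terms of $\Gamma$ alone, so the radius decreases by $O(1/R)$. Since $L$ is arbitrary,

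$$U(\zeta_j+\xi,\tau_0+\sigma/R)\longrightarrow\Psi(\xi)\tag{19}$$

uniformly for $\xi$ in a neighborhood of $\Gamma$ and for bounded $\sigma$. Taking $\sigma=0$ proves (B) at the upper edge.

Since $\Psi\not\equiv0$, this excludes (A). The function $\overline{u(\bar y,\bar t)}$ solves an equation of the same class, for which (A) then also fails. Its upper edge gives the lower edge of $u$. □

**Proof of Corollary 3.** Let $\Gamma$ end by going once around a small circle about $\xi_s$. Suppose that, for infinitely many $j$, the function $U(\zeta_j+\cdot,\tau_0)$ continues analytically to a neighborhood of the closed disc. These functions converge on the circle by (19), and hence inside it by the maximum principle. The limit extends $\Psi$ to $\xi_s$, a contradiction.

The circle is arbitrarily small, so there is a singularity at $\zeta_j+\xi_s+o(1)$. Formula (5) follows from (2) and (4). □

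## 5 Example 1

Consider

$$H_t=H^mH_{xxx},\qquad H(x,0)=H_0(x)=\prod_{i=1}^{I}(x-x_i)^{\gamma_i},\tag{20}$$

where $m=3$ or $m=1/3$. These are the equations of Examples 1 and 3 of [1], which treat $I=1$. We take distinct $x_i\in\mathbb C$ and real $\gamma_i$, and assume that $\gamma=\sum\gamma_i$ satisfies $m\gamma<3$. For $I>1$ the initial data have no scaling symmetry.

The substitution

$$y=\frac{x^{1-m\gamma/3}}{1-m\gamma/3},\qquad H=x^\gamma e^u$$

gives

$$u_t=e^{mu}\big(u_{yyy}+3u_yu_{yy}+u_y^3\big)+\cdots,$$

where the omitted terms have coefficients $O(1/y)$. Condition 1 holds with $n=3$ and $\mu=0$, and $a(u)=-e^{mu}$ never vanishes.

The function $h=e^\Psi$ satisfies $h'=h^mh'''$ and $h=1+e^{-\xi}+\cdots$. Integrating twice,

$$h'^2=\frac{(h-1)^2}{h}\quad(m=3),\qquad h'^2=\frac65-3h+\frac95h^{5/3}\quad(m=1/3).\tag{21}$$

On the line $\operatorname{Im}\xi=\pi$, $h$ is real. It decreases from $1$ as $\operatorname{Re}\xi$ decreases, and reaches $0$ at a finite point $\xi_s$.

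For $m=3$, $h$ is a power series in $(\xi-\xi_s)^{1/3}$ with leading term $(\frac32(\xi-\xi_s))^{2/3}$. This is the profile that appears in [3]. For $m=1/3$, $h$ is again a power series in $(\xi-\xi_s)^{1/3}$, now with leading term $\sqrt{6/5}\,(\xi-\xi_s)$. It is not analytic at $\xi_s$, since $h''=\frac32(h^{2/3}-1)$.

In both cases $\xi_s$ is an isolated singularity of $h$ itself. The proof of Corollary 3 therefore applies to $H$ as well as to $u$, and it remains to exclude (A).

**Lemma 12** *Let $m>0$ and $\gamma<0$. The formal solution of $H_t=H^mH_{xxx}$ with initial value $x^\gamma$ is $x^\gamma\sum c_l\,(tx^{m\gamma-3})^l$, where $|c_l|^{1/l}\to\infty$.*

PROOF. Put $\nu=3-m\gamma$ and $z=-tx^{-\nu}$, and write $g=\log H=\gamma\log x+\sum_{l\ge1}d_lz^l$. The equation becomes

$$\sum_{l\ge1} l\,d_lz^{l-1}=e^{m\sum d_lz^l}\Big[(-x^3g_{xxx})+3(-xg_x)(x^2g_{xx})+(-xg_x)^3\Big].$$

Each quantity in parentheses is a series in $z$ with a positive constant term, whose other coefficients are positive multiples of the $d_l$. By induction $d_l>0$ and $(l+1)d_{l+1}\ge(\nu l)^3d_l$. Finally $|c_l|\ge d_l$. □

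**Theorem 13** *Suppose some $\gamma_i$ is negative. Then (B) holds for (20). For every $t>0$, $H$ has infinitely many singularities along each of the directions $\arg x=\pm2\pi/(3-m\gamma)$, with positions given by (5).*

PROOF. Let $\gamma_1<0$ and $Q=\prod(x-x_i)$. By induction, the coefficient of $t^l$ in $H$ is

$$H_0^{1+ml}\,Q^{-3l}\,\Pi_l ,$$

with $\Pi_l$ a polynomial. Comparing the most singular terms at $x_1$ gives $\Pi_l(x_1)=Q'(x_1)^{3l}c_l$, with $c_l$ as in Lemma 12 for the exponent $\gamma_1$.

Under (A) we would have $|\Pi_l|\le C^{l+1}$ on a large circle, and hence at $x_1$. This contradicts Lemma 12. □

**Comment 2:** Alternative (A) does occur among the problems of [1]. For $m=3$ and $H_0=x^{2/3}$ the solution is $(x+4t/9)^{2/3}$. So the expectation stated there needs the exception that Theorem 2 provides.

## 6 Example 2

The modified Harry Dym problem

$$H_t+H_x=H^3H_{xxx}-\tfrac12H^3,\qquad H(x,0)=x^{-1/2},\tag{22}$$

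is the inner equation near an initial zero of the derivative of the Hele-Shaw conformal map [5]. It is Example 2 of [1] and the subject of [3]. Let $H$ be the solution constructed in [1].

**Theorem 14** *For every $t>0$, $H(\cdot,t)$ has infinitely many branch points $x_j^\pm$, with*

$$x_j^\pm-t\sim\Big(\frac92\Big)^{2/3}(\pi j)^{4/9}\,t^{2/9}\,e^{\pm4\pi i/9}\qquad(j\to\infty).$$

*Near each of them, $H$ is a convergent power series in $(x-x_j^\pm)^{1/3}$ whose leading term is a nonzero multiple of $(x-x_j^\pm)^{2/3}$.*

PROOF. Put $X=x-t$, $y=\frac23X^{3/2}$ and $H=X^{-1/2}e^u$. We obtain the equation of Section 5 with $m=3$ and $\gamma=-1/2$, together with the extra term $-e^{2u}/(2X)=O(y^{-2/3})$. Condition 1 holds and the profile is unchanged. By Comment 1, $u$ is the solution of Theorem 2.

At fixed $X$, the coefficient of $t^l$ in $X^{1/2}H$ is a polynomial of degree $9l$ in $X^{-1/2}$. Its leading coefficient is the $c_l$ of Lemma 12. Under (A), Cauchy's estimate on a circle in the variable $X^{-1/2}$ would give $|c_l|\le C^{l+1}$. So (B) holds, and (5) gives the stated positions.

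For the local structure we use the classical change of variables linking the Harry Dym and KdV equations. Let $X_j$ and $k_j$ correspond to $\zeta_j$ at the given time $t_0$, and put

$$H=X_j^{-1/2}h,\qquad X=X_j+X_j^{-1/2}\chi/k_j,\qquad t=t_0+T/k_j^3 .$$

Then

$$h_T=h^3h_{\chi\chi\chi}-\varepsilon h^3,\qquad \varepsilon=(2X_jk_j^3)^{-1}\to0 .$$

Fix $\xi_1$ on the line $\operatorname{Im}\xi=\pi$, to the right of $\xi_s$. By (19), $h\to e^{\Psi(\chi+T)}$ for $\chi+T$ near $\xi_1$, uniformly for $T$ in any bounded set.

Define $g$ by $g_\chi=h$, with $g=0$ on $\chi+T=\xi_1$. The form

$$ds=\frac{d\chi}{h}-\Big(hh_{\chi\chi}-\tfrac12h_\chi^2-\varepsilon g\Big)dT$$

is closed, by the equation for $h$. Use $(s,T)$ as coordinates, let primes denote $\partial_s$, and put $\psi=h^{1/2}$ and $q=\psi''/\psi$. Then

$$\chi_T=2q\psi^2-4\psi'^2-\varepsilon g\psi^2 .$$

Differentiating in $s$ gives

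$$\psi_T=q'\psi-2q\psi'-\varepsilon\big(\tfrac12\psi^5+g\psi'\big).$$

Inserting this in $\psi_T''=q\psi_T+q_T\psi$, we arrive at

$$\begin{aligned}&\chi'=\psi^2,\qquad g'=\psi^4,\qquad \psi''=q\psi,\\ &q'''=q_T+6qq'+\varepsilon\big(14\psi^2\psi'^2+4q\psi^4+gq'\big).\end{aligned}\tag{23}$$

This is a polynomial evolution system in $s$, and it is regular at $\psi=0$.

For the limiting wave, (21) gives $d(s+T)=d(\chi+T)/h$. With $z=s+T$ and a suitable constant of integration,

$$\psi=\tanh(z/2),\qquad q=-\tfrac12\operatorname{sech}^2(z/2),\qquad \chi+T=\xi_s+z-2\tanh(z/2).$$

The point $\xi_1$ corresponds to some $z_1>0$.

Write (23) as a first order system in $z$, with $\chi+T$ in place of $\chi$. Apply Lemma 7 from $z_1$ to a neighborhood of $0$, with $T$ in the role of $\tau-\tau_0$ and the limiting wave as the approximate solution. The residual is $O(\varepsilon)$, and the initial error tends to zero on arbitrarily large discs in $T$. So the solution continues to a neighborhood of $[0,z_1]$ and converges there to the limiting wave.

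For large $j$ and $T=0$, the function $\psi$ therefore has a simple zero $z_*$ near $0$. Since $\chi'=\psi^2$, the difference $\chi-\chi(z_*)$ has a zero of order exactly three there. Hence $z$ is an analytic function of $(\chi-\chi(z_*))^{1/3}$, and $h=\psi^2$ has the stated form. □

**Comment 3:** In the Hele-Shaw problem, $H^{-2}$ corresponds to the derivative of the conformal map. These are the singularities with exponent $-4/3$ predicted in [5]. Taking $\varepsilon=0$ in the proof gives the same local structure in Theorem 13 when $m=3$.

## 7 Example 3

For autonomous equations, alternative (B) is generic along every line of initial data.

**Proposition 15** *Assume Condition 1, with all $\tilde b_\beta=0$ and $u_I\not\equiv0$. Then (B) holds for the initial value $\lambda u_I$, for every $\lambda\in\mathbb C$ outside a discrete set.*

PROOF. The construction of Section 3 is analytic in $\lambda$ and uniform for bounded $\lambda$. If the values of $\lambda$ with $J\equiv0$ had a finite accumulation point, then $J$ would vanish for all $\lambda$. So would $\partial_\lambda J|_{\lambda=0}$, which is the jump for the linear equation $u_t+(-\partial_y)^nu=0$ with initial value $u_I$.

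Lemma 5 would then give $|\partial_y^{nl}u_I|\le C^{l+1}l!$ on a disc. As in Kovalevskaya's example, this forces $u_I$ to be entire. Since $u_I$ tends to zero in every direction, it vanishes, a contradiction. □

For instance, consider the generalized KdV equation

$$u_t-u_{yyy}=(u^d)_y,\qquad d=2,3,\dots,$$

with any nonzero rational $u_I$ vanishing at infinity. Condition 1 holds with $\mu=2/(d-1)$. The profile solves $\Psi''=\Psi-\Psi^d$, so

$$\Psi(\xi)=e^{-\xi}\Big(1+\frac{e^{-(d-1)\xi}}{2(d+1)}\Big)^{-2/(d-1)} .$$

This function has isolated singularities. Hence, for all $\lambda$ outside a discrete set and every $t>0$, the sectorial solution with initial value $\lambda u_I$ has singularities

$$y_j^\pm\sim3\,t^{1/3}(\pi j)^{2/3}e^{\pm2\pi i/3}.$$

This includes the nonintegrable cases $d\ge4$. The exceptional set can contain nonzero values of $\lambda$, as the stationary solution $-6/y^2$ for $d=2$ shows.

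## 8 Conclusion

Under Condition 1, the sector of decay found by Costin and Tanveer is the largest possible unless the power series in time converges. When the series diverges, the solution approaches one traveling wave along both edges at every positive time, and it inherits the isolated singularities of that wave infinitely often.

The results have three limits. The arrays we construct may omit a set of density zero, and we do not claim that they contain all singularities. We obtain the exact expansion at each singularity only for the Harry Dym equations, and otherwise describe the solution on annuli around it. Finally, the Hele-Shaw applications concern the inner equations, whose derivation from the full free boundary problem is not addressed here.
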